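\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,geometry,hyperref}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bE}{\boldsymbol{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\tpi}{\widetilde{\pi}}
\newcommand{\Li}{\operatorname{Li}}
\newcommand{\Exp}{\operatorname{Exp}}
\newcommand{\Log}{\operatorname{Log}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem*{TheoremA}{Theorem A}
\newtheorem*{TheoremB}{Theorem B}
\newtheorem*{TheoremC}{Theorem C}
\newtheorem*{TheoremD}{Theorem D}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\title[Factorizations of higher sine functions]{A short proof of the
non-commutative factorization of higher sine functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

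\begin{document}

\begin{abstract}
Green and Pellarin factored the normalized Carlitz operators and the sine
function of the $d$-th tensor power of Carlitz's module into terms of degree one
in the Frobenius $\tau$. We obtain their factorization directly from the
functional equation of the exponential. The only other ingredient is that
$(C^{\otimes d}_\theta-y)^d$ has degree one in $\tau$ when $y$ is a central
variable. The proof needs no motives, no pairings and no closed formula for the
coefficients of the exponential or the logarithm. We also prove their relations
among Carlitz multiple polylogarithms by a telescoping sum, correcting one
constant.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This note gives a new proof of the main results of Green and Pellarin
\cite{GP}. We first recall the one-dimensional model and the objects that replace
it in dimension $d$. The statements are in \S\ref{results}, and
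\S\ref{comparison} explains what we owe to earlier work.

\subsubsection*{Carlitz's setting}
Let $A=\FF_q[\theta]$, $K=\FF_q(\theta)$, $K_\infty=\FF_q((1/\theta))$, and let
$\CC_\infty$ be the completion of an algebraic closure of $K_\infty$. Write
$\tau$ for the $q$-th power map, and put
\[
\theta_i=\theta^{q^i},\qquad l_i=(\theta-\theta_1)\cdots(\theta-\theta_i),\qquad
D_0=1,\quad D_i=(\theta_i-\theta)D_{i-1}^q .
\]
The counterpart over $A$ of Euler's product for the sine is
$\sin_A(z)=z\prod_{a\in A\setminus\{0\}}(1-z/a)$. This function is
$\FF_q$-linear, and it is also an infinite product for composition:
\begin{equation}\label{dim-one}
\sin_A=\cdots(1-l_2^{1-q}\tau)(1-l_1^{1-q}\tau)(1-\tau).
\end{equation}
The formula is implicit in the work of Carlitz \cite{Car}; see
\cite[Proposition 4.4.9]{Pel1}.

\subsubsection*{Tensor powers of Carlitz's module}
Fix $d\geq1$. Let $e_{i,j}$ be the elementary $d\times d$ matrices, and set
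\[
N=e_{1,2}+\cdots+e_{d-1,d},\qquad e=e_{d,1},\qquad T=\theta+N,\qquad
\Phi=T+e\tau .
\]
The module $C^{\otimes d}$ of Anderson and Thakur \cite{AT} is defined by
$C^{\otimes d}_\theta=\Phi$. Its exponential is the unique series
$\Exp=\sum_{j\geq0}Q_j\tau^j\in K^{d\times d}[[\tau]]$ such that $Q_0=1$ and
\begin{equation}\label{functional}
\Exp\cdot\,T=\Phi\cdot\Exp .
\end{equation}

\subsubsection*{Higher sine functions}
The kernel of $\Exp$ has a distinguished generator $\Pi\in\CC_\infty^{d\times1}$,
recalled in \S\ref{AT-facts}. For a column $Z$, let $\widehat Z$ be the unique
polynomial in $N$ whose last column is $Z$. The sine function of order $d$ is
\[
\sin_A^{\otimes d}=\widehat\Pi^{-1}\cdot\Exp\cdot\,\widehat\Pi .
\]

\subsection{Results}\label{results}

\subsubsection*{Non-commutative factorizations}
We keep the definitions of \cite{GP}. Let $M^{(j)}$ denote the matrix $M$ with
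its entries raised to the power $q^j$. For $k\geq0$, the normalized Carlitz
operator $\bE_k\in K^{d\times d}[\tau]$ is
\begin{equation}\label{def-E}
\bE_k=\Gamma_k^{-1}\sum_{j=0}^kQ_j\Gamma_{k-j}^{(j)}\tau^j,
\qquad\text{where}\quad\Gamma_k=\prod_{i=1}^k(T-\theta_i)^{-d}.
\end{equation}
Let $\mathcal D_{x,a}$ be the $a$-th divided derivative in $x$. For a rational
function $g$ of $x$ and $z$, let $\boldsymbol\Delta_{x,z}(g)$ be the $d\times d$
matrix with $(m,n)$-entry $\mathcal D_{x,d-m}\mathcal D_{z,n-1}(g)$. Put
\[
f_d(x,y,z)=\frac{(x-y)^d-(z-y)^d}{x-z}=\sum_{a+b=d-1}(x-y)^a(z-y)^b
\]
and, for $i\geq0$,
\begin{equation}\label{def-L}
\cL_i=\boldsymbol\Delta_{x,z}\left(f_d(x,\theta_{i+1},z)\prod_{s=1}^i
\frac{(x-\theta_s)^d}{(z-\theta_{s+1})^d}\right)_{x=\theta,\ z=\theta_1}.
\end{equation}

\begin{TheoremA}[Green--Pellarin]
For all $d\geq1$ and $k\geq0$,
\[
\bE_k=(1-\cL_{k-1}\tau)\cdots(1-\cL_1\tau)(1-\cL_0\tau).
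\]
\end{TheoremA}

\begin{TheoremB}[Green--Pellarin]
For all $d\geq1$ we have, in $K_\infty^{d\times d}[[\tau]]$,
\[
\sin_A^{\otimes d}=\cdots(1-\cL_2\tau)(1-\cL_1\tau)(1-\cL_0\tau).
\]
The partial products converge coefficientwise, and uniformly on bounded subsets
of $\CC_\infty^{d\times1}$.
\end{TheoremB}

For $d=1$ we have $\cL_i=l_i^{1-q}$, and Theorem B is \eqref{dim-one}.

\subsubsection*{Application to Carlitz multiple polylogarithms}
For positive integers $n_0,\ldots,n_r$ and $a_1,\ldots,a_r\in A$, put
\[
\Li\begin{pmatrix}X&a_1&\cdots&a_r\\ n_0&n_1&\cdots&n_r\end{pmatrix}
=\sum_{i_0>\cdots>i_r\geq0}
\frac{X^{q^{i_0}}a_1^{q^{i_1}}\cdots a_r^{q^{i_r}}}
{l_{i_0}^{n_0}l_{i_1}^{n_1}\cdots l_{i_r}^{n_r}}\in K[[X]].
\]
Given $r\geq1$, define $c_{\underline m}\in A$ by
$\prod_{s=1}^rf_d(\theta_{s-1},y_s,\theta_r)
=\sum_{\underline m}c_{\underline m}y_1^{m_1}\cdots y_r^{m_r}$.

\begin{TheoremC}
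For all $d,r\geq1$,
\[
\Li\binom{X}{d}^{q^r}=(-1)^rD_r\sum_{\underline m}c_{\underline m}
\Li\begin{pmatrix}X&\theta^{m_1q}&\cdots&\theta^{m_rq^r}\\
d&d(q-1)&\cdots&d(q-1)q^{r-1}\end{pmatrix}.
\]
\end{TheoremC}

This is \cite[Theorem C]{GP}, except that the constant printed there has to be
corrected when $d,r\geq2$; see Remark \ref{constant}.

\subsubsection*{Polylogarithms at one}
For an array $\mathfrak n=(n_0,\ldots,n_r)$, write $\Li(\mathfrak n)\in K_\infty$
for the value of the series above at $X=a_1=\cdots=a_r=1$. Extend this notation
linearly to formal combinations of arrays.

\begin{TheoremD}[Green--Pellarin]
For all $d,r\geq1$,
\[
\Li(dq^r)=\sum_{\underline h\in\{0,\ldots,d-1\}^r}
\kappa_{\underline h}\Li(\mathfrak k_{\underline h}),
\]
where $\kappa_{\underline h}\in K$ and $\mathfrak k_{\underline h}$ are given by
\eqref{def-kappa}. Each $\mathfrak k_{\underline h}$ is an $\FF_p$-linear
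combination of arrays of weight $dq^r$ and depth greater than $r$.
\end{TheoremD}

As in \cite{GP}, Theorems C and D come from identities between finite sums. We do
not discuss the motivic interpretation of these identities
\cite[Theorem E]{GP}.

\subsection{Comparison with earlier work}\label{comparison}
The only previous proof of Theorem A known to us is that of \cite{GP}. It
expresses the Carlitz operators through Green's pairing between a $t$-motive and
its dual \cite{Gre}. With Papanikolas's closed formulas for the coefficients of
the exponential and the logarithm, this gives a recursion involving matrices on
both the left and the right. The right-hand matrices are then removed, and a
calculus of $\Delta$-matrices identifies those on the left. Here these steps are
replaced by Lemma \ref{key} and one comparison of coefficients.

Three ideas close to ours appear in earlier work. First, Pellarin \cite{Pel2}
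obtains two-sided factorizations by comparing coefficients in commutation
relations with $C^{\otimes d}_a$, $a\in A$; see the account in
\cite[Remark 3.21]{GP}. Second, the polynomial $(t-\theta_k)^d$ is the starting
point of \cite[Theorem 3.14]{GP}, and its expansion in a basis of the $t$-motive
is the counterpart of Lemma \ref{key}. Third, the case $y=\theta_k$ of our
identity \eqref{coefficients} is recorded, up to a sign, in
\cite[Remark 4.10]{GP} as a \emph{consequence} of Theorem A. Our observation is
that this identity follows at once from \eqref{functional}, so that the deduction
can be run in the opposite direction.

For Theorem B we rescale $\Gamma_k$ as in \cite{GP}, but we need neither explicit
bounds for the $Q_j$ nor a formula for $\widehat\Pi$. For Theorem C, a scalar
telescoping sum replaces the double induction on matrix entries of
\cite[\S5]{GP}. The case $r=1$ of this sum appears in \cite[\S7.4]{GP}. The passage
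to Theorem D follows \cite[\S7.2]{GP} and is included for completeness. No result
of \cite{GP}, \cite{Gre} or \cite{Pel2} is used in our proofs.

\section{Some background}

\subsection{Notation and conventions}
The characteristic is $p$. Scalars are identified with scalar matrices, and
$\be_d$ is the last vector of the standard basis. Series in $\tau$ are multiplied
by the rule $\tau M=M^{(1)}\tau$. The indeterminate $y$ is central: twisting acts
on $K[y]$ through the coefficients only. For matrices and columns over
$\CC_\infty$, $\|\cdot\|$ is the largest absolute value of an entry. It is
ultrametric and submultiplicative, and $\|M^{(j)}\|=\|M\|^{q^j}$.

\subsection{The exponential and its kernel}\label{AT-facts}
Fix $\lambda\in\CC_\infty$ with $\lambda^{q-1}=-\theta$, and let
$\tpi=\theta\lambda\prod_{i\geq1}(1-\theta/\theta_i)^{-1}$. The definition of
$\sin_A^{\otimes d}$ rests on two results of Anderson and Thakur
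\cite[\S2, in particular Corollary 2.5.8]{AT}.
\begin{itemize}
\item[(i)] $\Exp$ is entire: $\|Q_j\|R^{q^j}\to0$ as $j\to\infty$, for every
$R>0$.
\item[(ii)] The kernel of $\Exp$ on $\CC_\infty^{d\times1}$ is
$\{a(T)\Pi:a\in\FF_q[t]\}$, for a column $\Pi$ with last entry $\tpi^d$.
\end{itemize}
They will be used only for Theorem B.

\subsection{The matrices $\cL_i$}
Define
\[
F(y)=\sum_{a+b=d-1}(T-y)^a\,e\,(T^{(1)}-y)^b\in K[y]^{d\times d}.
\]

\begin{Lemma}\label{dictionary}
We have $\cL_i=\Gamma_i^{-1}F(\theta_{i+1})\Gamma_i^{(1)}$ for all $i\geq0$.
Moreover $F(y)$ is lower triangular with ones on the diagonal, so that
$F(y)\be_d=\be_d$.
\end{Lemma}

\begin{proof}
For $0\leq a,b<d$ we have $N^aeN^b=e_{d-a,b+1}$. Hence, if $u\in K(x)$ is regular
at $\theta$ and $v\in K(z)$ is regular at $\theta_1$, Taylor's formula gives
\[
\boldsymbol\Delta_{x,z}(uv)_{x=\theta,\ z=\theta_1}
=\sum_{0\leq a,b<d}(\mathcal D_{x,a}u)(\theta)\,(\mathcal D_{z,b}v)(\theta_1)\,N^aeN^b
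=u(T)\,e\,v(T^{(1)}).
\]
Applying this to each of the $d$ terms of $f_d$ in \eqref{def-L} proves the first
assertion. Next, $F(y)$ is a linear combination of the $N^aeN^b$ with
$a+b\leq d-1$. Those with $a+b<d-1$ are strictly lower triangular. Those with
$a+b=d-1$ have coefficient one and add up to the identity.
\end{proof}

\section{Non-commutative factorizations}

\subsection{An operator of degree one}

\begin{Lemma}\label{key}
In $K[y]^{d\times d}[\tau]$ we have
\[
(\Phi-y)^d=(T-y)^d+F(y)\tau .
\]
\end{Lemma}

\begin{proof}
Expand $(\Phi-y)^d$ as the sum of all words of length $d$ in the two letters
$T-y$ and $e\tau$. The word without $e\tau$ is $(T-y)^d$. The words in which
$e\tau$ occurs once add up to $F(y)\tau$. Every other word contains a block
\[
e\tau\,(T-y)^s\,e\tau=e\,(T^{(1)}-y)^s\,e\,\tau^2,\qquad 0\leq s\leq d-2 .
\]
This block is zero, because $eN^be=e_{d,b+1}e_{d,1}=0$ for $b\leq d-2$.
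\end{proof}

\subsection{Proof of Theorem A}
Since $y$ is central, \eqref{functional} implies
$\Exp\cdot\,(T-y)^d=(\Phi-y)^d\cdot\Exp$. By Lemma \ref{key}, the coefficients of
$\tau^j$ satisfy
\begin{equation}\label{coefficients}
Q_j\,(T^{(j)}-y)^d=(T-y)^d\,Q_j+F(y)\,Q_{j-1}^{(1)}\qquad(j\geq0,\ Q_{-1}=0).
\end{equation}
This is an identity in $K[y]^{d\times d}$, so any element of $K$ may now be
substituted for $y$.

Let $G_{k,j}$ be the coefficient of $\tau^j$ in $\Gamma_k\bE_k$. It is zero unless
$0\leq j\leq k$, and in that range
\[
G_{k,j}=Q_j\Gamma_{k-j}^{(j)}=Q_j\prod_{i=j+1}^k(T^{(j)}-\theta_i)^{-d}.
\]
Let $k\geq1$ and $0\leq j\leq k$. Put $y=\theta_k$ in \eqref{coefficients} and
multiply on the right by $\Gamma_{k-j}^{(j)}$. The left-hand side becomes
$G_{k-1,j}$. Indeed, for $j<k$ the factor with $i=k$ cancels, and for $j=k$ we
have $(T^{(k)}-\theta_k)^d=N^d=0$. On the right-hand side,
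$Q_{j-1}^{(1)}\Gamma_{k-j}^{(j)}=G_{k-1,j-1}^{(1)}$. Therefore
\[
G_{k-1,j}=(T-\theta_k)^d\,G_{k,j}+F(\theta_k)\,G_{k-1,j-1}^{(1)} .
\]
Multiply on the right by $\tau^j$ and sum over $0\leq j\leq k$. As
$(T-\theta_k)^d\Gamma_k=\Gamma_{k-1}$, we get
\[
\Gamma_{k-1}\bE_{k-1}=\Gamma_{k-1}\bE_k+F(\theta_k)\,\tau\,\Gamma_{k-1}\bE_{k-1}.
\]
By Lemma \ref{dictionary}, this says that $\bE_k=(1-\cL_{k-1}\tau)\bE_{k-1}$. Since
$\bE_0=1$, the theorem follows.\qed

\begin{Remark}
Lemma \ref{key} also shows why $\bE_k$ is a normalization of Papanikolas's Carlitz
operator $E_k$. Write $\Log=\Exp^{-1}=\sum_nP_n\tau^n$. By definition,
$E_k(M)=\sum_{j=0}^kQ_jM^{(j)}P_{k-j}^{(j)}$ is the coefficient of $\tau^k$ in
$\Exp\cdot\,M\cdot\Log$. From $\Log\cdot\,(\Phi-y)^d=(T-y)^d\cdot\Log$ we obtain
\[
P_n(T^{(n)}-y)^d+P_{n-1}F(y)^{(n-1)}=(T-y)^dP_n\qquad(n\geq1).
\]
Apply this to $\be_d$ and put $y=\theta_n$. We find
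$P_{n-1}\be_d=(T-\theta_n)^dP_n\be_d$, so $P_n\be_d=\Gamma_n\be_d$. Since
$\widehat Z$ commutes with $\Gamma_n$, it follows that
$\bE_k(Z)=\Gamma_k^{-1}E_k(\widehat Z)\be_d$ for every column $Z$.
\end{Remark}

\subsection{Proof of Theorem B}
By Theorem A we must show that $\bE_k$ tends to $\sin_A^{\otimes d}$. Put
\[
W_k=\lambda^{dq}\prod_{i=1}^k(1-T/\theta_i)^{-d}\quad(k\geq0),\qquad
W_k=0\quad(k<0).
\]
As $\|T/\theta_i\|=|\theta|^{1-q^i}$, the $W_k$ converge to an invertible matrix
$W$, which is a polynomial in $N$. From $-\theta_i=\lambda^{q^{i+1}-q^i}$ we get
$\Gamma_k=\lambda^{-dq^{k+1}}W_k$, and hence
$\Gamma_{k-j}^{(j)}=\lambda^{-dq^{k+1}}W_{k-j}^{(j)}$ for $0\leq j\leq k$. The
powers of $\lambda$ cancel in \eqref{def-E}, leaving
\[
W_k\bE_k=\sum_{j\geq0}Q_jW_{k-j}^{(j)}\tau^j .
\]
Thus $\bE_k$ tends coefficientwise to $W^{-1}\cdot\Exp\cdot\,W$, whose coefficients
therefore have entries in $K_\infty$. Moreover, for $\|Z\|\leq R$,
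\[
\|W_k\bE_k(Z)-\Exp(WZ)\|\leq\sup_{j\geq0}\|Q_j\|\big(R\,\|W_{k-j}-W\|\big)^{q^j}.
\]
For fixed $j$, the $j$-th term tends to zero as $k\to\infty$. By (i) and the
boundedness of $(W_k)$, it also tends to zero as $j\to\infty$, uniformly in $k$.
So the supremum tends to zero. Since $W_k^{-1}\to W^{-1}$ and $\Exp(WZ)$ is bounded
for $\|Z\|\leq R$, the convergence of $\bE_k$ is uniform on this ball.

It remains to identify $W$. By Lemma \ref{dictionary}, $1-\cL_0\tau$ kills $\be_d$.
By Theorem A, so does every $\bE_k$ with $k\geq1$. In the limit
$\Exp(W\be_d)=0$, and (ii) gives $W\be_d=a(T)\Pi$ for some $a\in\FF_q[t]$. Comparing
last entries and using $\lambda^q=-\theta\lambda$, we find
\[
a(\theta)\,\tpi^d=\lambda^{dq}\prod_{i\geq1}(1-\theta/\theta_i)^{-d}=(-\tpi)^d .
\]
Hence $a=(-1)^d$ and $W=(-1)^d\widehat\Pi$. The sign commutes with $\tau$, so
$W^{-1}\cdot\Exp\cdot\,W=\sin_A^{\otimes d}$.\qed

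\begin{Remark}
The equality $W=(-1)^d\widehat\Pi$ is known. It is an input in \cite[\S2.2]{GP},
where it is credited to Maurischat. Here it comes out of the factorization.
\end{Remark}

\section{Identities for Carlitz multiple polylogarithms}

\subsection{A telescoping sum}
For $i,k,r\geq0$ and $j\geq1$, put
\[
\mu_{i,j}=f_d(\theta,\theta_{i+1},\theta_j)\,l_i^{d(1-q)},\qquad
u_{k,r}=\begin{cases}l_k^d\,l_{k-r}^{-dq^r}&\text{if }k\geq r,\\
0&\text{if }k<r.\end{cases}
\]

\begin{Proposition}\label{finite}
For all $k\geq0$ and $r\geq1$,
\[
u_{k,r}=(-1)^rD_r\sum_{k>i_1>\cdots>i_r\geq0}
\mu_{i_1,r}\,\mu_{i_2,r-1}^q\cdots\mu_{i_r,1}^{q^{r-1}} .
\]
\end{Proposition}

\begin{proof}
We claim that, for $i\geq0$ and $r\geq1$,
\begin{equation}\label{difference}
u_{i+1,r}-u_{i,r}=(\theta-\theta_r)\,\mu_{i,r}\,u_{i,r-1}^q .
\end{equation}
If $i<r-1$, all three terms vanish. If $i\geq r-1$, let
$v=l_i^d\,l_{i+1-r}^{-dq^r}=l_i^{d(1-q)}u_{i,r-1}^q$. Then
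\[
u_{i+1,r}=(\theta-\theta_{i+1})^d\,v,\qquad u_{i,r}=(\theta_r-\theta_{i+1})^d\,v,
\]
where the second equality reads $0=0$ for $i=r-1$. Subtracting and using the
definition of $f_d$ gives \eqref{difference}. As $u_{0,r}=0$, summation yields
\[
u_{k,r}=(\theta-\theta_r)\sum_{0\leq i<k}\mu_{i,r}\,u_{i,r-1}^q .
\]
The proposition follows by induction on $r$, since $u_{i,0}=1$ and
$(\theta-\theta_r)D_{r-1}^q=-D_r$.
\end{proof}

\subsection{Proof of Theorem C}
The $s$-th factor in the sum of Proposition \ref{finite} is
\[
\mu_{i_s,r+1-s}^{q^{s-1}}=f_d(\theta_{s-1},y_s,\theta_r)\,l_{i_s}^{-d(q-1)q^{s-1}},
\qquad y_s=(\theta^{q^s})^{q^{i_s}} .
\]
Expand the product of these factors by the definition of the $c_{\underline m}$.
Then multiply the identity of Proposition \ref{finite} by $X^{q^k}l_k^{-d}$ and sum
over $k\geq0$. The right-hand side becomes that of Theorem C, and the left-hand side
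becomes $\sum_{k\geq r}X^{q^k}l_{k-r}^{-dq^r}=\Li\binom{X}{d}^{q^r}$.\qed

\begin{Remark}\label{constant}
In \cite[Theorem C and Corollary 5.4]{GP} the constant is printed as
\[
(-1)^r(\theta_r-\theta)^{1-d}D_r^d=(-1)^rD_r\cdot D_{r-1}^{q(d-1)} .
\]
This agrees with ours exactly when $d=1$ or $r=1$. The discrepancy comes from a
factor $D_{r-1}^{-q(d-1)}$, which is part of the sums in \cite[Theorem 5.1]{GP} but
is omitted in the proof of the corollary. The later \cite[Theorem 7.6]{GP} has the
constant $(-1)^rD_r$. As a check, take $r=2$. The coefficient of $X^{q^2}$ in
$\Li\binom{X}{d}^{q^2}$ is $1$. Its coefficient in the sum over $\underline m$ is
$l_2^{-d}\mu_{1,2}\mu_{0,1}^q=(\theta-\theta_2)^{-1}(\theta-\theta_1)^{-q}=D_2^{-1}$.
\end{Remark}

\subsection{Proof of Theorem D}
An array $\mathfrak n=(n_1,\ldots,n_s)$ of positive integers has depth $s$ and
weight $n_1+\cdots+n_s$. Write $\mathfrak n_-=(n_2,\ldots,n_s)$. Set
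$L_{<i}(\emptyset)=1$ and, for $\mathfrak n$ non-empty,
\[
L_i(\mathfrak n)=l_i^{-n_1}L_{<i}(\mathfrak n_-),\qquad
L_{<i}(\mathfrak n)=\sum_{0\leq j<i}L_j(\mathfrak n),
\]
so that $\Li(\mathfrak n)=\sum_{i\geq0}L_i(\mathfrak n)$. The stuffle product $*$
has unit $\emptyset$. It is defined together with the triangle product
$\triangleright$, on non-empty arrays, by
\[
\mathfrak m\triangleright\mathfrak n=(m_1,\mathfrak m_-*\mathfrak n),\qquad
\mathfrak m*\mathfrak n=\mathfrak m\triangleright\mathfrak n
+\mathfrak n\triangleright\mathfrak m+(m_1+n_1,\mathfrak m_-*\mathfrak n_-).
\]
All these operations are extended linearly over $\FF_p$. Splitting a product of two
sums according to which leading index is larger gives, by induction on the depths,
\begin{equation}\label{products}
L_{<i}(\mathfrak m*\mathfrak n)=L_{<i}(\mathfrak m)L_{<i}(\mathfrak n),\qquad
L_i(\mathfrak m\triangleright\mathfrak n)=L_i(\mathfrak m)L_{<i}(\mathfrak n).
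\end{equation}
Since $L_i=L_{<i+1}-L_{<i}$, we also have
$L_i(\mathfrak n^{*q^s})=L_i(\mathfrak n)^{q^s}$.

For $0\leq h<d$ and $j\geq1$, put
\[
\mathfrak c_h=\big((d-h)(q-1),(q-1)^{*h}\big),\qquad
\alpha_{h,j}=\binom dh(\theta-\theta_1)^hf_{d-h}(\theta,\theta_1,\theta_j).
\]
Evaluating triangle products from right to left, define
\begin{equation}\label{def-kappa}
\kappa_{\underline h}=(-1)^rD_r\prod_{s=1}^r\alpha_{h_s,r+1-s}^{q^{s-1}},\qquad
\mathfrak k_{\underline h}=(d)\triangleright\mathfrak c_{h_1}\triangleright
\mathfrak c_{h_2}^{*q}\triangleright\cdots\triangleright
\mathfrak c_{h_r}^{*q^{r-1}} .
\end{equation}
The arrays in $\mathfrak k_{\underline h}$ have weight
$d+d(q-1)(1+q+\cdots+q^{r-1})=dq^r$. Their depth is at least $r+1$, because the
arrays in $\mathfrak m\triangleright\mathfrak n$ are deeper than $\mathfrak n$.

The case $d=r=1$ of Proposition \ref{finite} reads
\[
(\theta_1-\theta_{i+1})\,l_i^{1-q}=(\theta-\theta_1)L_{<i}(q-1)\qquad(i\geq0).
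\]
The binomial theorem gives
$f_d(x,y,z)=\sum_{h=0}^{d-1}\binom dh(t-y)^hf_{d-h}(x,t,z)$. Taking
$(x,y,z,t)=(\theta,\theta_{i+1},\theta_j,\theta_1)$, we deduce
\[
\mu_{i,j}=\sum_{h=0}^{d-1}\alpha_{h,j}\,l_i^{-(d-h)(q-1)}L_{<i}(q-1)^h
=\sum_{h=0}^{d-1}\alpha_{h,j}L_i(\mathfrak c_h).
\]
Substitute this in Proposition \ref{finite}, divide by $l_k^d$, and apply
\eqref{products} $r$ times. We obtain
\[
\sum_{\underline h}\kappa_{\underline h}L_k(\mathfrak k_{\underline h})
=\begin{cases}L_{k-r}(dq^r)&\text{if }k\geq r,\\0&\text{if }k<r,\end{cases}
\]
which is the finite identity of \cite[Theorem 7.6]{GP}. Summing over $k\geq0$
proves Theorem D.\qed

\end{document}
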